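\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1. }}{\hfill$\blacksquare$\par\bigskip}

\def\sbeq{\subseteq}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\e{\varepsilon}
\def\s{\sigma}
\def\g{\mathfrak{g}}
\def\m{\mathfrak{m}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{\bf A sharp upper bound for algebraic weak $B_k$--sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a set of bounded algebraic complexity in an $n$--dimensional commutative algebraic group over a field $\F_q$ of large characteristic. We show that if $x_1+\dots+x_k=y_1+\dots+y_k$ has no solution in distinct elements of $A$, then $|A|\le (1+o(1))q^{n/k}$ for even $k$ and $|A|\le (2+o(1))q^{n/k}$ for odd $k$. Both constants are attained. For $B_k$--sets the constant is $1$ for every $k$, as the Bose--Chowla conjecture predicts.
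\end{abstract}

\section{Introduction}

Let $k\ge 2$. A subset $A$ of an abelian group is a $B_k$--set if the equation
\begin{equation}\label{eq:Bk}
x_1+\dots+x_k=y_1+\dots+y_k
\end{equation}
holds in $A$ only when the two sides agree up to order. It is a weak $B_k$--set if (\ref{eq:Bk}) has no solution in $2k$ distinct elements of $A$.

Bose and Chowla \cite{BC} found $B_k$--sets of size $q$ in $\Z_{q^k-1}$, and it is conjectured that the largest $B_k$--subset of $[N]$ has $(1+o(1))N^{1/k}$ elements. This is open for every $k\ge3$. In $\Z_N$ the bound of Jia \cite{jia} and Chen \cite{chen} is
$$|A|\le (1+o(1))\big(\lfloor k/2\rfloor!\,\lceil k/2\rceil!\,N\big)^{1/k},$$
and for intervals see Green \cite{green}. In both settings the constant is about $k/2e$ for large $k$.

For weak $B_k$--subsets of $[N]$, Ruzsa \cite{ruzsa} obtained the constant $k^{2-1/k}$. Timmons \cite{timmons} reduced it to about $k^2/4$, and Schoen and Shkredov \cite{SS} to $16k^{3/2}$. Timmons also doubled the Bose--Chowla set for odd $k$, which gives the lower bound $2^{1-1/k}N^{1/k}$, and he conjectured that the constant $1$ can be exceeded for even $k\ge4$ as well. It is not known whether the true constant grows with $k$.

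The dense constructions all come from curves in algebraic groups; see Eberhard and Manners \cite{EM} and Forey, Fres\'an and Kowalski \cite{FFK} for $k=2$. One may hope to do better with a union of curves, a variety of higher dimension, or a subset cut out by residue conditions. We determine the best constant for all such sets.

Let $G$ be a commutative algebraic group over $\F_q$, not necessarily connected. We say that $A\sbeq G(\F_q)$ has {\it complexity at most} $C$ if $A=\varphi(Y(\F_q))$ for a morphism $\varphi:Y\to G$ over $\F_q$ with the following property. The varieties $G$ and $Y$ are locally closed in $\mathbb{P}^C$, and they, $\varphi$ and the group operations are described by at most $C$ polynomials of degree at most $C$. By \cite{CDM}, every subset of such a group defined by a first-order formula of bounded length has bounded complexity.

\begin{theorem}\label{t:main}
For all $k\ge2$ and $C$ there is $C'$ with the following property. Let $\F_q$ have characteristic greater than $C'$, let $\dim G=n\ge1$, and let $A\sbeq G(\F_q)$ be a weak $B_k$--set of complexity at most $C$. If $k\nmid n$, then $|A|\le C'q^{\lfloor n/k\rfloor}$. If $k\mid n$, then
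$$|A|\le c\,q^{n/k}+C'q^{n/k-1},$$
where $c=1$ for even $k$ and $c=2$ for odd $k$. If the sums of $k$ distinct elements of $A$ are all different, in particular if $A$ is a $B_k$--set, then one can take $c=1$ for every $k$.
\end{theorem}

Since $|G(\F_q)|\ge(\sqrt q-1)^{2n}$, this gives $|A|\le (c+o(1))|G(\F_q)|^{1/k}$. The constants in the theorem are best possible whenever $k\mid n$. Indeed, $A=\{(x,x^2,\dots,x^k):x\in\F_{q^{n/k}}\}$ is a $B_k$--set in $\F_q^n$. For odd $k$, Timmons's argument shows that $A\times\{0,1\}\sbeq\F_q^n\times\Z_2$ is a weak $B_k$--set: a solution in distinct elements would use $k$ elements of $A$, each once on either side and with opposite last coordinates, and parity forbids this.

The method also shows that (\ref{eq:Bk}) is exceptional among linear equations. Consider an equation with non-zero integer coefficients summing to zero. Following Ruzsa \cite{ruzsa}, its {\it genus} is the largest number of zero-sum blocks into which the coefficients can be partitioned. A solution is {\it trivial} if, for each value, the coefficients of the variables taking that value sum to zero. A subset of $[N]$ with only trivial solutions to an equation of genus $m$ has $O(N^{1/m})$ elements \cite{ruzsa}.

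\begin{theorem}\label{t:genus}
Fix an equation of genus $m\ge2$ which is not, up to order and a scalar factor, the equation (\ref{eq:Bk}) with $k=m$. If $\dim G=n\ge1$ and $A\sbeq G(\F_q)$ has complexity at most $C$ and contains only trivial solutions, then
$$|A|\ll q^{(n-1)/m},$$
provided that the characteristic is large. The implied constant and the bound on the characteristic depend only on the equation and $C$.
\end{theorem}

For example, the dense $k$--fold Sidon sets conjectured by Lazebnik and Verstra\"ete \cite{LV} must avoid $x-y=2(z-w)$, so they cannot be algebraic in this sense.

These results do not improve the bounds for arbitrary subsets of $[N]$, and the Bose--Chowla conjecture itself remains open. Moreover, our bounds are in terms of $q^n$. They do not become stronger when $A$ lies in a subgroup of bounded index in $G(\F_q)$, so they do not exclude a gain from passing to such a subgroup or to a quotient by a finite subgroup. For $G(\F_q)=\F_q^n$ there are no proper subgroups of bounded index.

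The idea is to extend $A$ to $F((t))$, where differences of nearby points are almost tangent vectors. Modulo the tangent spaces at $k-2$ fixed points, the other tangent spaces can hardly overlap, because an overlap lifts to a solution. The resulting count is the classical projection bound for arcs, cf.\ \cite{bush}. To obtain exactly $2k$ distinct elements we subtract solutions with prescribed common entries, as is done in \cite{SS}.

\section{The proof of the main result}

Take a sequence of sets $A_i\sbeq G_i(\F_{q_i})$ of complexity at most $C$, with $|A_i|$ and the characteristic tending to infinity. An ultraproduct along a non-principal ultrafilter gives a field $F$ of characteristic $0$, a commutative algebraic group $G$ over $F$ of dimension $n$, and a set $A=\varphi(Y(F))$.

We use two consequences of the Lang--Weil estimate \cite{LW}. A variety $V$ over $F$ comes from varieties over $\F_{q_i}$ with $O(q_i^{\dim V})$ points. If $V$ is geometrically irreducible, then $V(F)$ is Zariski dense in it.

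Put $K=F((t))$, $\m=tF[[t]]$ and $A_K=\varphi(Y(K))$. The extension $K/F$ is regular, so the Zariski closure over $F$ of a $K$--point is geometrically irreducible. Hence a finite system of polynomial equations and inequations over $F$ which is solvable in $K$ is solvable in $F$. In particular, $A_K$ avoids every equation that the sets $A_i$ avoid, in the same sense.

We use the implicit function theorem and the constant rank theorem for $K$--analytic maps \cite[Part II, Ch.~III]{serre}. Power series over $F$ converge on $\m^N$, and a non-zero one has a nowhere dense zero set there. If $\g$ is the Lie algebra of $G$, then $\exp$ is a group isomorphism from $\g\otimes\m$ onto the kernel of $G(F[[t]])\to G(F)$.

Let $X$ be the Zariski closure of $A$ and put $d=\dim X$. Then $|A_i|\ll q_i^d$, so $d\ge1$. Let $X_1,\dots,X_h$ be the components of $X$ of dimension $d$. The set $A$ is dense in each of them, so they are geometrically irreducible.

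Our first lemma says that $A_K$ contains whole discs of $X$.

\begin{lemma}\label{l:disc}
There is a closed set $X'\sbeq X$ of dimension less than $d$ such that every $a\in A\setminus X'$ is a smooth point of $X$, and all points of $X(F[[t]])$ reducing to $a$ lie in $A_K$.
\end{lemma}
\begin{proof}
Replacing $Y$ by the closure of $Y(F)$, we may assume that $\varphi(Y)\sbeq X$. By generic smoothness and Noetherian induction, $Y$ is a finite union of locally closed pieces, each of which either has image of dimension less than $d$, or maps smoothly to the smooth locus of some $X_\mu$. Let $X'$ consist of the closures of the small images, the singular locus of $X$, and the components of $X$ of smaller dimension. If $a\in A\setminus X'$, then $a$ is the image of an $F$--point of a piece of the second kind, and Hensel's lemma applies.
\end{proof}

We call the points of $A\setminus X'$ {\it regular}. The points of $X(F[[t]])$ reducing to a regular point $a$ form its {\it disc}
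$$D_a=\{a+\exp f_a(u):u\in\m^d\}\sbeq A_K,$$
where $f_a$ is a $\g$--valued power series over $F$ with $f_a(0)=0$ and $Df_a(0)$ injective. We identify $D_a$ with $\m^d$. The difference of two points $u',u$ of $D_a$ is then $\exp(f_a(u')-f_a(u))$.

For a smooth point $x$ of $X$, let $T_x$ be its tangent space, translated to the Lie algebra. Let $TX_\mu$ be the $2d$--dimensional variety of pairs $(x,v)$, where $x\in X_\mu$ is a smooth point of $X$ and $v\in T_x$. Let $\Theta(x,v)$ be the image of the differential of the map $(x,v)\mapsto v$ at $(x,v)$. In a disc this map is $(u,w)\mapsto Df_a(u)w$. We call a tuple $(x,v,x_1,\dots,x_{k-2})$, with $(x,v)\in TX_\mu$ and smooth points $x_i\in X_1$, {\it good} if
\begin{equation}\label{eq:good}
\dim\big(\Theta(x,v)+T_{x_1}+\dots+T_{x_{k-2}}\big)=kd.
\end{equation}
This is a Zariski open condition. It implies that $v\ne0$ and that $T_x,T_{x_1},\dots,T_{x_{k-2}}$ are linearly independent.

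A {\it relation of length $j$} is a solution of $x_1+\dots+x_j=y_1+\dots+y_j$ in $2j$ distinct elements of $A_K$. Let $\Lambda$ be the set of all $j$ such that every finite set is avoided by some relation of length $j$. Clearly $\Lambda$ is closed under addition, and $k\notin\Lambda$ if the $A_i$ are weak $B_k$--sets.

For the next two lemmas fix positive integers $b_1,\dots,b_k$; for Theorem \ref{t:main} they all equal $1$. On a product of $j$ discs, $2\le j\le k$, put $\s(u_1,\dots,u_j)=\sum_l b_lf_l(u_l)$, where $f_l$ is the series of the $l$th disc. A non-empty analytic submanifold $Z$ of this product, whose points have distinct coordinates, is called {\it sliding} if
\begin{itemize}
\item[(a)] forgetting the last coordinate is a submersion from $Z$ to the product of the first $j-1$ discs, with fibres of positive dimension;
\item[(b)] at each point of $Z$ the first $j-1$ tangent spaces are independent, and the differential of $\s|_Z$ is not injective.
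\end{itemize}

\begin{lemma}\label{l:slide}
If there is a sliding manifold, then $\sum_{l=1}^k b_l(x_l-y_l)=0$ has a non-trivial solution in $A_K$. If moreover all $b_l=1$, then $k\in\Lambda$.
\end{lemma}
\begin{proof}
After shrinking $Z$, the map $\s|_Z$ has constant rank, and each coordinate has zero differential on the kernel of $d(\s|_Z)$ either at every point of $Z$ or at none. Let $S$ be the set of coordinates of the second kind. By (b) we have $j\in S$.

By the constant rank theorem, every $z\in Z$ can be moved to an arbitrarily close $z'\in Z$ with $\s(z')=\s(z)$, which differs from $z$ exactly in the coordinates from $S$. One such move, with $x_l=y_l$ for $l>j$, gives a non-trivial solution.

Now let all $b_l=1$ and fix a finite set to be avoided. By (a), some $z\in Z$ avoids it. Move $z$ to $z'$. Using (a), replace the last coordinate of $z'$ by a new point, staying in $Z$, and move again. Continue in this way, taking each move so small that all points it creates are new and avoid the finite set. Adding the first $r$ of these equations, the intermediate points cancel and we get a relation of length $|S|-1+r$. Since $|S|\le k$ and $r\ge1$ is arbitrary, $k\in\Lambda$.
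\end{proof}

Next we show that any failure of (\ref{eq:good}) on a whole component produces a sliding manifold.

\begin{lemma}\label{l:good}
Suppose that there is no sliding manifold. Then for every $\mu$ the good tuples form a non-empty open subset of $TX_\mu\times X_1^{k-2}$. In particular $kd\le n$.
\end{lemma}
\begin{proof}
First, $T_x,T_{x_1},\dots,T_{x_{k-2}}$ are independent for generic $x\in X_\mu$ and $x_i\in X_1$. Otherwise let $j$ be the least number for which the first $j$ of these spaces are always dependent. Choose distinct regular points at which the first $j-1$ are independent. The product of the $j$ discs is then sliding.

Thus we can fix distinct regular points $a\in X_\mu$ and $x_1,\dots,x_{k-2}\in X_1$ with independent tangent spaces. The independence persists on their discs. For $z\in\prod_i D_{x_i}$ let $W_z$ be the sum of the $k-2$ tangent spaces at the coordinates of $z$. The spaces $W_z$ have a common complement in $\g\otimes K$, which we identify with $(\g\otimes K)/W_z$. Put
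$$\pi(u,w,z)=\big(z,\ Df_a(u)w \bmod W_z\big),\qquad u\in D_a,\ w\in K^d.$$
The domain of $\pi$ has dimension $kd$. Suppose that no tuple is good. Then $d\pi$ is nowhere injective, so on some open set $\pi$ has constant rank $kd-e$ with $e\ge1$. The coordinate $u$ is an immersion on each fibre of $\pi$, because $Df_a(u)K^d\cap W_z=0$.

Near a point of the diagonal, the set
$$I=\{(u,w,\tilde u,\tilde w,z):\pi(u,w,z)=\pi(\tilde u,\tilde w,z)\}$$
is a manifold of dimension $kd+e$. Pass to an open part of $I$ on which $u\ne\tilde u$ and the projection to $(u,z,\tilde u)$ is a submersion onto a submanifold $Z$ of the product of $k$ discs. Let $\kappa$ be the codimension of $Z$.

The projection of $I$ to $(u,z)$ is a submersion. Moving $(\tilde u,\tilde w)$ along a fibre of $\pi$ changes $\tilde u$ but not $(u,z)$. Hence $Z$ satisfies (a).

The fibre of $I\to Z$ over $(u,z,\tilde u)$ has dimension $e+\kappa$, and it lies in the linear space
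$$\{(w,\tilde w):Df_a(u)w-Df_a(\tilde u)\tilde w\in W_z\}.$$
This space is isomorphic to the kernel of $d\s$ on the full product of discs. So that kernel has dimension greater than $\kappa$, and it meets the tangent space of $Z$ non-trivially. This gives (b). Hence $Z$ is sliding, a contradiction.
\end{proof}

The crucial step is that an overlap of tangent spaces lifts to relations, and that their lengths can be controlled.

\begin{lemma}\label{l:lift}
Let $n=kd$, let $a,b,x_1,\dots,x_{k-2}$ be distinct regular points with $x_i\in X_1$, and put $W=T_{x_1}+\dots+T_{x_{k-2}}$. Suppose that the $F$--rational pairs $(a,v_a)$ and $(b,v_b)$ both form good tuples with $x_1,\dots,x_{k-2}$, and that $v_a-v_b\in W$. Then $2\in\Lambda$ or $k\in\Lambda$.

If a third regular point $a'$, distinct from all these, has a pair $(a',v_{a'})$ with the same properties as $(a,v_a)$, then $k\in\Lambda$.
\end{lemma}
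\begin{proof}
Write $f_i=f_{x_i}$. We look for points $r,r'\in D_a$, $p,p'\in D_b$ and $z_i,z_i'\in D_{x_i}$ with
\begin{equation}\label{eq:rel}
f_a(r')-f_a(r)=f_b(p')-f_b(p)+\sum_i\big(f_i(z_i')-f_i(z_i)\big).
\end{equation}
Substitute
$$r'=r+\e\omega,\qquad p'=p+\e w,\qquad z_i'=z_i+\e y_i$$
and divide by $\e$. We obtain a power series equation which at $\e=0$ reads
$$Df_a(r)\omega=Df_b(p)w+\sum_iDf_i(z_i)y_i.$$
By assumption it has a solution over $F$ with $r=p=z_i=0$ and $(\omega,w,y)=(\omega^0,w^0,y^0)$, where $\omega^0,w^0\ne0$.

By (\ref{eq:good}) and $n=kd$, the Jacobian with respect to $(r,\omega,y)$ is invertible at this solution, and so is the Jacobian with respect to $(p,w,y)$. Hence $r,\omega,y$ are uniquely determined power series in $(p,w-w^0,z,\e)$, and the map $(p,w)\mapsto(r,\omega)$ has invertible differential. Let $P$ be the polydisc on which these parameters have coordinates in $\m$. Below, ``generic'' refers to a dense open subset of $P$.

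Let $S$ be the set of $i$ for which $y_i$ is not the zero series, and put $j=|S|+2\le k$. A generic point of $P$ gives a relation of length $j$ with entries $p,p',r,r'$ and $z_i,z_i'$ for $i\in S$. No entry is constant on $P$, so $j\in\Lambda$.

\medskip
{\bf Claim.} {\it If $S\ne\emptyset$, then $\Lambda$ contains all integers from $j$ on.}
\medskip

We use the following observation. Suppose that through a generic point of $P$ there is a submanifold on which $\tau$ of the $2j$ entries are constant, while each of the others has non-zero differential. Then there are two arbitrarily close relations which agree in exactly $\tau$ positions. Their difference is a relation of length $2j-\tau$, so $2j-\tau\in\Lambda$. Note that the differences $p'-p$, $r'-r$ and $z_i'-z_i$ for $i\in S$ are non-zero series vanishing at $\e=0$. Therefore they all depend on $\e$.

Fixing $\tau$ of the entries $z_i$, where $0\le\tau\le j-2$, shows that $j+2,\dots,2j\in\Lambda$. Since $\Lambda$ is closed under addition, it remains to prove that $j+1\in\Lambda$. For this we need $\tau=j-1$.

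If both $r$ and $r'$ depend on $(w,\e)$, we fix $p$ and $z$, and we are done. Otherwise one of them, call it $r^*$, equals a series $\phi(p,z)$. Setting $\e=0$ shows that $r|_{\e=0}=\phi(p,z)$ does not depend on $w$, so $\partial_p\phi$ is invertible. By uniqueness, the substitution $(p,w,z,\e)\mapsto(p',w,z',-\e)$ interchanges $r$ and $r'$. Hence the other one of $r,r'$ is
$$r^{**}=\phi(p',z').$$

Say $1\in S$. If $\det\partial_{z_1}\phi$ is the zero series, then at a generic point we can move $z_1$ along a curve on which $\phi$ is constant. We do so and also vary $\e$. The constant entries are exactly $p$, $r^*$ and the $z_i$ with $i\in S\setminus\{1\}$, so $\tau=j-1$.

Suppose finally that $\det\partial_{z_1}\phi$ is not the zero series. Consider the following series at $\e=0$:
$$\alpha_0=\partial_p\phi\cdot w,\qquad \alpha_i=\partial_{z_i}\phi\cdot y_i,\qquad \alpha=\alpha_0+\sum_{i\ge1}\alpha_i .$$
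We have $\alpha_0\ne0$. Also $\alpha=\pm\omega|_{\e=0}\ne0$, because $r^{**}-r^*=\pm\e\omega$.

For $J\sbeq\{0,1\}$ change the parameters as follows: use $p'$ in place of $p$ if $0\in J$, and $z_1'$ in place of $z_1$ if $1\in J$. This is an invertible change of variables on $P$. Now vary $\e$ alone. In each of the $j-1$ pairs $(p,p')$ and $(z_i,z_i')$, $i\in S$, exactly one entry is constant. At $\e=0$ we have
$$\partial_\e r^*=-\sum_{l\in J}\alpha_l,\qquad \partial_\e r^{**}=\alpha-\sum_{l\in J}\alpha_l .$$
It suffices to choose $J$ so that both $r^*$ and $r^{**}$ depend on $\e$.
\begin{itemize}
\item If $\alpha_0\ne\alpha$, take $J=\{0\}$.
\item If $\alpha_0=\alpha_1=\alpha$, take $J=\{0,1\}$.
\item If $\alpha_1\ne\alpha$, take $J=\{1\}$. Then $r^{**}$ depends on $\e$ by the formula above. So does $r^*=\phi(p,z)$, since $z_1$ is the only argument of $\phi$ that varies and $\partial_{z_1}\phi$ is generically invertible.
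\end{itemize}
These cases are exhaustive, which proves the Claim.

\medskip
The first assertion of the lemma follows. For the second, apply the construction to $(a,b)$ and to $(a',b)$, with the same $w^0$. By the Claim we may assume that $S=\emptyset$ in both cases, so $2\in\Lambda$. Take a relation from each family, with the same generic $(p,w,z)$ and different generic values of $\e$. They have only the entry $p$ in common, so their difference has length $3$. Thus $2,3\in\Lambda$, and hence $k\in\Lambda$.
\end{proof}

We can now prove both theorems.

\bigskip
\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that the theorem fails for $C'=i$ for each $i=1,2,\dots$, and take the ultraproduct of the counterexamples. We have $k\notin\Lambda$, so $kd\le n$ by Lemmas \ref{l:slide} and \ref{l:good}. As $|A_i|\ll q_i^d$, this settles the case $k\nmid n$. In the remaining case we get $n=kd$ and
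\begin{equation}\label{eq:large}
|A_i|>c\,q_i^d+i\,q_i^{d-1}.
\end{equation}

By Lemma \ref{l:good} and the density of $A$ in $X_1$, there are distinct regular points $x_1,\dots,x_{k-2}\in X_1$ such that, for every $\mu$, the pairs $(x,v)$ forming a good tuple with them make up a non-empty open subset of $TX_\mu$. Let $W$ be the sum of the $T_{x_l}$, so that $\dim\g/W=2d$. Let $U$ be the set of those $F$--rational pairs $(a,v)$ in these open sets for which $a$ is regular and different from all $x_l$.

All these objects come from objects over $\F_{q_i}$ for almost all $i$. The discarded points lie in a variety of dimension less than $d$, and the discarded pairs in a variety of dimension less than $2d$. Hence by (\ref{eq:large})
$$|U_i|\ge|A_i|\,q_i^d-O(q_i^{2d-1})>c\,q_i^{2d}$$
for almost all $i$. By the pigeonhole principle and \L o\'s's theorem, there are $c+1$ pairs in $U$ whose vectors are congruent modulo $W$. Their base points are distinct, because $T_a\cap W=0$ whenever $(a,v)\in U$.

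If $c=2$, then Lemma \ref{l:lift} gives $k\in\Lambda$, a contradiction. If $c=1$, it gives $2\in\Lambda$ or $k\in\Lambda$. For even $k$ either of these implies $k\in\Lambda$. If the sums of $k$ distinct elements are all different, then $2\in\Lambda$ is impossible as well, since we can add the same $k-2$ new elements to both sides of a relation of length $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:genus}]
Partition the coefficients into $m$ zero-sum blocks. Split each block into two non-empty parts and identify the variables within each part. By the maximality of $m$, the parts have non-zero sums. We obtain an equation
\begin{equation}\label{eq:weights}
\sum_{l=1}^m b_l(x_l-y_l)=0,\qquad b_l>0,
\end{equation}
whose non-trivial solutions give non-trivial solutions of the original one.

We can arrange that $b_1\ne b_2$. If all blocks have two elements, this is the hypothesis. If a block has at least three elements $c_1,c_2,\dots$, then it can be split so as to give any of $|c_1|$, $|c_2|$, $|c_1+c_2|$, and these three numbers are not all equal.

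Suppose that the theorem fails and pass to the ultraproduct. Then $md>n-1$. By Lemmas \ref{l:slide} and \ref{l:good} with $k=m$, we have $n=md$, and there is an $F$--rational good tuple $(a,v,a_3,\dots,a_m)$ with distinct regular points $a,a_3,\dots,a_m$. Write $f=f_a$ and $v=Df(0)w$. In the disc of $a$ take
$$x_1=\e b_2w,\quad x_2=-\e b_1w,\quad y_1=\e^2h-\e b_2w',\quad y_2=\e^2h+\e b_1w',$$
and for $l\ge3$ take $x_l=0$ and $y_l=\e^2h_l$ in the disc of $a_l$. The terms of first order in $\e$ cancel. After division by $\e^2$, (\ref{eq:weights}) becomes a power series equation which at $\e=0$ reads
\begin{align*}
(b_1+b_2)Df(0)h&+\tfrac12b_1b_2(b_1+b_2)\big(D^2f(0)(w',w')-D^2f(0)(w,w)\big)\\
&+\sum_{l\ge3}b_lDf_{a_l}(0)h_l=0.
\end{align*}
It has the solution $h=h_l=0$, $w'=w$. By (\ref{eq:good}), its Jacobian with respect to $(h,w',h_3,\dots,h_m)$ is invertible there. Hence there is a solution with $\e=t$ and $w'\equiv w \pmod t$.

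Modulo $t^2$, the points $x_1,x_2,y_1,y_2$ equal $b_2tw$, $-b_1tw$, $-b_2tw$, $b_1tw$. Since $w\ne0$ and $b_1\ne b_2$, no other variable takes the value of $x_1$. So (\ref{eq:weights}) has a non-trivial solution in $A_K$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} R.~C.~Bose, S.~Chowla, {\it Theorems in the additive theory of numbers}, Comment. Math. Helv. 37 (1962/63), 141--147.

\bibitem{bush} K.~A.~Bush, {\it Orthogonal arrays of index unity}, Ann. Math. Statist. 23 (1952), 426--434.

\bibitem{CDM} Z.~Chatzidakis, L.~van den Dries, A.~Macintyre, {\it Definable sets over finite fields}, J. reine angew. Math. 427 (1992), 107--135.

\bibitem{chen} S.~Chen, {\it On the size of finite Sidon sequences}, Proc. Amer. Math. Soc. 121 (1994), 353--356.

\bibitem{EM} S.~Eberhard, F.~Manners, {\it The apparent structure of dense Sidon sets}, arXiv:2107.05744.

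\bibitem{FFK} A.~Forey, J.~Fres\'an, E.~Kowalski, {\it Sidon sets in algebraic geometry}, arXiv:2301.12878.

\bibitem{green} B.~Green, {\it The number of squares and $B_h[g]$ sets}, Acta Arith. 100 (2001), 365--390.

\bibitem{jia} X.-D.~Jia, {\it On finite Sidon sequences}, J. Number Theory 44 (1993), 84--92.

\bibitem{LW} S.~Lang, A.~Weil, {\it Number of points of varieties in finite fields}, Amer. J. Math. 76 (1954), 819--827.

\bibitem{LV} F.~Lazebnik, J.~Verstra\"ete, {\it On hypergraphs of girth five}, Electron. J. Combin. 10 (2003), R25.

\bibitem{ruzsa} I.~Z.~Ruzsa, {\it Solving a linear equation in a set of integers I}, Acta Arith. 65 (1993), 259--282.

\bibitem{SS} T.~Schoen, I.~D.~Shkredov, {\it An upper bound for weak $B_k$--sets}, arXiv:1611.06414.

\bibitem{serre} J.-P.~Serre, {\it Lie algebras and Lie groups}, Lecture Notes in Math. 1500, Springer, 1992.

\bibitem{timmons} C.~Timmons, {\it Upper and lower bounds on $B_k^+$--sets}, Integers 14 (2014), A1.

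\end{thebibliography}

\end{document}
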